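\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{hi}{Hyperfinite Inequality}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary proof of Jung's hyperfinite inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jung's inequality
$\delta_0(X\cup Y\cup Z)\leq\delta_0(X\cup Y)+\delta_0(X\cup Z)-\delta_0(X)$
for hyperfinite $X''$. It rests on an average over the unitary group and on
the volume of an ellipsoid. Jung's computation of $\delta_0$ for hyperfinite
algebras, on which the original proof depends, comes out as a corollary.
\end{abstract}
\maketitle

Voiculescu's free entropy dimension $\delta_0(X)$ (\cite{V2}, \cite{V3})
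measures the size of the sets of matrices whose moments approximate those of a
finite set $X$ of selfadjoint elements in a tracial von Neumann algebra. A
guiding question has been how far $\delta_0(X)$ is determined by $X''$. The
isomorphism of the free group factors announced in \cite{O} rules out
invariance in general. It is still true that one may exchange the generators of
a hyperfinite subalgebra, or adjoin a central element, without changing
$\delta_0$. Jung deduced both facts in \cite{Jineq} from the inequality
\[
\delta_0(X\cup Y\cup Z)\leq\delta_0(X\cup Y)+\delta_0(X\cup Z)-\delta_0(X),
\]
which he proved for hyperfinite $X''$ and arbitrary $Y$ and $Z$.

Jung's proof removes the operator norm cutoffs from the definition of
$\delta_0$, introduces microstates relative to $X$, and establishes an addition
formula for them. The difficulty is that $\delta_0(X)$ is subtracted, although
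it is defined by upper limits in both the matrix size and the scale. One
therefore needs matching upper and lower estimates for the unitary orbits of
microstates of $X$. These are taken from \cite{Jhyp}, where they are obtained
from the central decomposition of $X''$, Szarek's entropy bounds for
homogeneous spaces, and asymptotic freeness. The later account in
\cite[Section 2]{BDJ} draws on the same source.

We replace all of this by one estimate, valid for every tuple $\xi$ of
selfadjoint $k\times k$ matrices and every $\epsilon>0$. Up to a factor
$300^{k^2}$, the Haar measure of the unitaries that move $\xi$ by at most
$\epsilon$ is
\[
\det(1+\epsilon^{-2}L_\xi)^{-1/2},\qquad\text{where }
L_\xi h=\sum_j[\xi_j,[\xi_j,h]].
\]
The normalized logarithm of this determinant is a continuous function of the
moments of $\xi$, and both limits exist by inspection. An averaging argument
then gives the inequality, with no relative microstates and with the cutoffs
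left in place. The only result about $\delta_0$ that we quote is its
description by covering numbers \cite{Jlem}, which is also the starting point
of \cite{Jineq}.

Several of the ideas are borrowed. Viewing the microstates of a hyperfinite
algebra as a single orbit, and counting over that orbit, is the idea of
\cite{Jhyp} and \cite{Jineq}; it is developed further in \cite{HMU}. Hadwin and
Shen \cite{HS} used Haar measure estimates to bound the covering numbers of the
orbit of one matrix. The density of Haar measure in Cayley coordinates is
classical \cite{Hua}. Commutators with Hilbert--Schmidt operators were related
to free entropy dimension in \cite{S} and \cite{CS}, and spectral distributions
over $M\otimes M^{op}$ were used to bound covering numbers in \cite{Jrank}.

Section 1 fixes notation, Section 2 proves the determinant estimate, and
Section 3 completes the proof. Section 4 records two by-products: a form of the
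inequality for arbitrary $X$, and the main formula of \cite{Jhyp}.

\section{Preliminaries}

Let $M$ be a von Neumann algebra with a normal tracial state $\varphi$. Cutting
by the support of $\varphi$, which is central, changes no moments and preserves
hyperfiniteness, so we take $\varphi$ to be faithful. The letters
$X=\{x_1,\ldots,x_n\}$, $Y$, $Z$, $F$ stand for finite sets of selfadjoint
elements of $M$. As in \cite{Jineq}, they are treated as tuples and unions as
concatenations. Write $M_k^{sa}$ and $U_k$ for the selfadjoint and the unitary
$k\times k$ matrices, $\tr_k$ for the normalized trace, and $|\cdot|_\infty$ for
the operator norm. For a tuple $a$ of matrices put
$|a|_2^2=\sum_j\tr_k(a_j^*a_j)$, and likewise in any tracial algebra.
Conjugations and commutators act on tuples entrywise.

The microstate space $\Gamma_R(F;m,k,\gamma)$ consists of the tuples in
$(M_k^{sa})^{\#F}$ whose entries have operator norm at most $R$ and whose
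moments of degree at most $m$ differ from those of $F$ by less than $\gamma$.
It is invariant under unitary conjugation. Let $K_\epsilon(\Omega)$ be the least
number of subsets of $|\cdot|_2$-diameter at most $\epsilon$ that cover
$\Omega$, and with $\log0=-\infty$ set
\[
\mathbb K_\epsilon(F)=\sup_{R>0}\ \inf_{m,\gamma}\ \limsup_{k\to\infty}\
k^{-2}\log K_\epsilon(\Gamma_R(F;m,k,\gamma)).
\]
The infimum is a decreasing limit as $m\to\infty$ and $\gamma\to0$. By
\cite[Corollary 2.4]{Jlem},
\begin{equation}\label{def}
\delta_0(F)=\limsup_{\epsilon\to0}\frac{\mathbb K_\epsilon(F)}{|\log\epsilon|}.
\end{equation}
(Covers by open $\epsilon$-balls are used there. This changes $\epsilon$ by at
most a factor $2$ and does not affect \eqref{def}.) For $m\geq2$ and
$\gamma\leq1$ the microstates lie in a $|\cdot|_2$-ball whose radius depends
only on $F$, so neither $\mathbb K_\epsilon(F)$ nor $\delta_0(F)$ is $+\infty$.

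If $X''$ is hyperfinite, then $X$ is a $|\cdot|_2$-limit of its conditional
expectations onto finite dimensional unital $*$-subalgebras of $X''$.
Approximating the traces on these by traces with rational weights produces
microstates for $X$ of any accuracy. So in this case $\delta_0(X)$ is finite
and may be subtracted.

\section{Almost Commuting Unitaries}

Let $\nu_k$ be the Haar probability measure on $U_k$. For $\xi\in(M_k^{sa})^n$
and $\epsilon>0$ define
\[
S_\xi(\epsilon)=\{u\in U_k:|[u,\xi]|_2\leq\epsilon\},\qquad
p_\xi(\epsilon)=\nu_k(S_\xi(\epsilon)).
\]
Thus $|u\xi u^*-v\xi v^*|_2\leq\epsilon$ exactly when $u\in vS_\xi(\epsilon)$.
The operator $L_\xi h=\sum_j[\xi_j,[\xi_j,h]]$ on the $k^2$-dimensional
Euclidean space $M_k^{sa}$ is symmetric, with quadratic form $|[h,\xi]|_2^2$.

\begin{lemma}\label{det}
For all $k$, $\xi\in(M_k^{sa})^n$ and $\epsilon>0$,
\[
300^{-k^2}\leq p_\xi(\epsilon)\cdot\det(1+\epsilon^{-2}L_\xi)^{1/2}\leq300^{k^2}.
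\]
\end{lemma}

\begin{proof}
Normalize Lebesgue measure on $M_k^{sa}$ so that the $|\cdot|_2$-unit ball has
volume $1$. Then the ellipsoid
\[
E=\{h\in M_k^{sa}:|h|_2^2+\epsilon^{-2}|[h,\xi]|_2^2\leq1\}
\]
has volume $\det(1+\epsilon^{-2}L_\xi)^{-1/2}$. We compare $E$ with
$S_\xi(\epsilon)$ through the Cayley transform $c(h)=(1+ih)(1-ih)^{-1}$, a
diffeomorphism of $M_k^{sa}$ onto an open subset of $U_k$. With $r=(1-ih)^{-1}$
we have $c(h)=2r-1$, and so
\begin{equation}\label{comm}
[c(h),\xi]=2i\,r[h,\xi]r.
\end{equation}
Similarly, the derivative of $c$ at $h$ is $a\mapsto2i\,rar$. Left translation
by $c(h)^{-1}$ turns it into $a\mapsto2i\,r^*ar$. Diagonalizing $h$ shows that
$a\mapsto r^*ar$ has determinant $|\det r|^{2k}=\det(1+h^2)^{-k}$. Hence $\nu_k$
pulls back under $c$ to
\[
z_k\det(1+h^2)^{-k}\,dh
\]
for a constant $z_k>0$, which we will not have to compute.

Suppose $h\in\frac12E$. Since $|r|_\infty\leq1$, \eqref{comm} gives
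$c(h)\in S_\xi(\epsilon)$. Also $\det(1+h^2)\leq(1+|h|_2^2)^k\leq2^k$ by the
arithmetic-geometric mean inequality. Therefore
$p_\xi(\epsilon)\geq z_k4^{-k^2}\vol(E)$.

For the opposite bound, cover $U_k$ by at most $25^{k^2}$ operator norm balls of
radius $1/2$. This is possible because a $1/2$-separated subset of the unit
ball of a normed space of real dimension $2k^2$ has at most $5^{2k^2}$ points,
by comparison of volumes. One of these balls meets $S_\xi(\epsilon)$ in a set
$T$ with $\nu_k(T)\geq25^{-k^2}p_\xi(\epsilon)$. Fix $v\in T$. Every $w\in v^*T$
satisfies
\[
|w-1|_\infty\leq1\qquad\text{and}\qquad|[w,\xi]|_2\leq2\epsilon.
\]
As $c(\tan(\theta/2))=e^{i\theta}$, the first bound gives $w=c(h)$ with
$|h|_\infty\leq1$. Then $|r^{-1}|_\infty^2\leq2$, so the second bound and
\eqref{comm} give $|[h,\xi]|_2\leq2\epsilon$. Thus $v^*T\subset c(3E)$, and
$\nu_k(T)\leq z_k3^{k^2}\vol(E)$. We have shown that
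\[
4^{-k^2}z_k\leq\frac{p_\xi(\epsilon)}{\vol(E)}\leq75^{k^2}z_k.
\]
For $\xi=0$ the middle term is $1$. Hence $75^{-k^2}\leq z_k\leq4^{k^2}$, and
the lemma follows.
\end{proof}

The counterpart of $L_\xi$ for $X$ is the positive element
$L=\sum_j(x_j\otimes1-1\otimes x_j)^2$ of $M\overline{\otimes}M^{op}$. Let $\mu$
be its distribution with respect to $\varphi\otimes\varphi$, and put
\[
D(\epsilon)=\frac12\int\log(1+\epsilon^{-2}t)\,d\mu(t),\qquad d(X)=1-\mu(\{0\}).
\]
As $\epsilon\to0$, the ratio $\log(1+\epsilon^{-2}t)/(2|\log\epsilon|)$ tends to
$1$ for $t>0$ and vanishes for $t=0$. It is at most $1+\log(1+t)$ once
$\epsilon\leq1/e$. By dominated convergence,
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\frac{D(\epsilon)}{|\log\epsilon|}=d(X).
\end{equation}

\begin{lemma}\label{moments}
Let $R,\epsilon>0$. If $m$ is large enough and $\gamma$ is small enough, then
for all $k$ and all $\xi\in\Gamma_R(X;m,k,\gamma)$,
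\[
|k^{-2}\log p_\xi(\epsilon)+D(\epsilon)|\leq7.
\]
\end{lemma}

\begin{proof}
Put $f(t)=\frac12\log(1+\epsilon^{-2}t)$. By Lemma \ref{det}, and since
$\log300<6$, it is enough to bring $k^{-2}\Tr f(L_\xi)$ within $1$ of
$\int f\,d\mu$. Choose a polynomial $q$ within $1/3$ of $f$ on $[0,4nR^2]$,
which contains the spectrum of $L_\xi$, and on the support of $\mu$. The
complexification of $L_\xi$ is $\sum_j(\xi_j\otimes1-1\otimes\xi_j)^2$, where
$a\otimes b$ acts on $M_k(\mathbb C)$ by $h\mapsto ahb$, and under this
identification $k^{-2}\Tr=\tr_k\otimes\tr_k$. So $k^{-2}\Tr q(L_\xi)$ is a
polynomial, independent of $k$, in finitely many moments of $\xi$, and
$\int q\,d\mu$ is the same polynomial in the moments of $X$. The two differ by
at most $1/3$ when $m$ is large and $\gamma$ is small.
\end{proof}

\section{The Inequality}

In this section $\Gamma(F)$ is short for $\Gamma_R(F;m,k,\gamma)$, with the same
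four parameters for every $F$. To cover $\Gamma(X\cup Y\cup Z)$ we pair the
members of a cover of $\Gamma(X\cup Y)$ with those of a cover of
$\Gamma(X\cup Z)$. After a random conjugation of the second cover, few pairs
have an $X$-coordinate in common.

\begin{lemma}\label{average}
Let $\epsilon,p>0$, and suppose that $p_\xi(3\epsilon)\leq p$ for all
$\xi\in\Gamma(X)$. Then
\[
K_{2\epsilon}(\Gamma(X\cup Y\cup Z))\leq
p\cdot K_\epsilon(\Gamma(X\cup Y))\cdot K_\epsilon(\Gamma(X\cup Z)).
\]
\end{lemma}

\begin{proof}
Take covers $\mathcal A$ of $\Gamma(X\cup Y)$ and $\mathcal B$ of
$\Gamma(X\cup Z)$ by as few subsets of diameter at most $\epsilon$ as possible.
For $A\in\mathcal A$, $B\in\mathcal B$ and $u\in U_k$, the set
\[
C(A,B,u)=\{(\xi,\eta,\zeta):(\xi,\eta)\in A,\ u(\xi,\zeta)u^*\in B\}
\]
has diameter at most $2\epsilon$.

Fix $A$ and a point $(\xi_A,\eta_A)\in A$. If $C(A,B,u)$ and $C(A,B,v)$ are both
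nonempty, then $u\xi_Au^*$ and $v\xi_Av^*$ each lie within $\epsilon$ of the
$X$-coordinate of a point of $B$, and hence within $3\epsilon$ of each other.
So for each $B$, the $u$ with $C(A,B,u)\neq\emptyset$ lie in a single translate
of $S_{\xi_A}(3\epsilon)$, which has measure at most $p$. Averaging over $U_k$,
we find $u_A$ such that $C(A,B,u_A)$ is nonempty for at most
$p\cdot\#\mathcal B$ choices of $B$.

Since $\Gamma(X\cup Z)$ is invariant under conjugation, the sets $C(A,B,u_A)$
with $A\in\mathcal A$ and $B\in\mathcal B$ cover $\Gamma(X\cup Y\cup Z)$. At most
$p\cdot\#\mathcal A\cdot\#\mathcal B$ of them are nonempty.
\end{proof}

The next lemma uses the standard fact that microstates of a hyperfinite algebra
are approximately unitarily equivalent (see \cite{Jhyp}; it is the easy
direction of the main theorem of \cite{Jtub}). We include the usual argument.

\begin{lemma}\label{orbit}
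Suppose $X''$ is hyperfinite, and let $R,\epsilon>0$. If $m$ is large enough and
$\gamma$ is small enough, then for all $k$ and all $\xi\in\Gamma(X)$,
\[
K_{6\epsilon}(\Gamma(X))\leq p_\xi(\epsilon)^{-1}.
\]
\end{lemma}

\begin{proof}
We claim that for large $m$, small $\gamma$ and all $k$, any
$\xi,\xi'\in\Gamma(X)$ satisfy $|u\xi u^*-\xi'|_2<\epsilon$ for some $u\in U_k$.
Otherwise choose, for each $m$, a pair in $\Gamma_R(X;m,k_m,1/m)$ for which this
fails. A tracial ultraproduct $Q$ of the algebras $M_{k_m}(\mathbb C)$ is a
finite factor, and the two sequences define trace preserving embeddings
$\pi,\pi':X''\to Q$. Take a finite dimensional unital $*$-subalgebra
$N\subset X''$ containing a tuple at distance less than $\epsilon/2$ from $X$,
and let $e^i_{st}$ be matrix units for $N$. Projections of equal trace in $Q$
are equivalent, so there are $v_i\in Q$ with $v_i^*v_i=\pi(e^i_{11})$ and
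$v_iv_i^*=\pi'(e^i_{11})$. The unitary
$u=\sum_{i,s}\pi'(e^i_{s1})v_i\pi(e^i_{1s})$ conjugates $\pi|_N$ to $\pi'|_N$, so
$|u\pi(X)u^*-\pi'(X)|_2<\epsilon$. Lifting $u$ to a sequence of unitary matrices
contradicts the choice of the pairs, and the claim is proved.

Now take a maximal family of disjoint translates $u_lS_\xi(\epsilon)$. It has at
most $p_\xi(\epsilon)^{-1}$ members. Every translate $uS_\xi(\epsilon)$ meets one
of them, and then $|u\xi u^*-u_l\xi u_l^*|_2\leq2\epsilon$. By the claim, the
balls of radius $3\epsilon$ about the points $u_l\xi u_l^*$ cover $\Gamma(X)$.
\end{proof}

\begin{hi}[Jung]
For finite sets $X,Y,Z$ of selfadjoint elements of $M$ with $X''$ hyperfinite,
\[
\delta_0(X\cup Y\cup Z)\leq\delta_0(X\cup Y)+\delta_0(X\cup Z)-\delta_0(X).
\]
\end{hi}

\begin{proof}
Fix $R,\epsilon>0$. For large $m$, small $\gamma$ and every $k$, Lemma
\ref{moments} allows us to take $p=\exp(k^2(7-D(3\epsilon)))$ in Lemma
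\ref{average}. Apply $\limsup_kk^{-2}\log$, let $m\to\infty$ and $\gamma\to0$,
and take the supremum over $R$. The result is
\[
\mathbb K_{2\epsilon}(X\cup Y\cup Z)\leq
\mathbb K_\epsilon(X\cup Y)+\mathbb K_\epsilon(X\cup Z)-D(3\epsilon)+7.
\]
In the same way, Lemmas \ref{moments} and \ref{orbit} give
$\mathbb K_{6\epsilon}(X)\leq D(\epsilon)+7$. Divide both inequalities by
$|\log\epsilon|$ and let $\epsilon\to0$. By \eqref{def} and \eqref{limit},
\begin{align}
\delta_0(X\cup Y\cup Z)&\leq\delta_0(X\cup Y)+\delta_0(X\cup Z)-d(X),
\label{general}\\
\delta_0(X)&\leq d(X).\label{upper}
\end{align}
Together these prove the theorem.
\end{proof}

\begin{remark}
Hyperfiniteness was used only for \eqref{upper} and for the finiteness of
$\delta_0(X)$. Inequality \eqref{general} holds for every $X$, whereas the
theorem itself does not \cite[Remark 3.3]{Jineq}. Nothing was assumed about the
existence of microstates for the sets involving $Y$ or $Z$; the argument allows
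their dimensions to be $-\infty$.
\end{remark}

\section{Two Corollaries}

The proof did not require the value of $d(X)$, but that value is easy to find.
For arbitrary $X$ write $X''=N_0\oplus\bigoplus_{i\geq1}M_{k_i}(\mathbb C)$, where
$N_0$ is diffuse or zero, and let $\alpha_i$ be the trace of the unit of the
$i$th matrix summand.

\begin{corollary}\label{value}
For all finite sets $X,Y,Z$ of selfadjoint elements of $M$, we have
$d(X)=1-\sum_i\alpha_i^2/k_i^2$ and
\[
\delta_0(X\cup Y\cup Z)\leq\delta_0(X\cup Y)+\delta_0(X\cup Z)
-1+\sum_i\frac{\alpha_i^2}{k_i^2}.
\]
\end{corollary}

\begin{proof}
For $a,b\in X''$ let $a\otimes b$ act on the Hilbert--Schmidt operators on
$L^2(X'')$ by $T\mapsto aTb$. Then $\varphi\otimes\varphi$ is the vector state
of the projection $P$ onto $\mathbb C1$. So $\mu(\{0\})$ is the squared length of
the component of $P$ in $\ker L$, which is the space of Hilbert--Schmidt
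operators commuting with $X''$. Such an operator $T$ vanishes on $L^2(N_0)$,
because the eigenspaces of $T^*T$ for nonzero eigenvalues are finite dimensional
$X''$-modules. On each $L^2(M_{k_i}(\mathbb C))$ it is a right multiplication.
Hence, if $\rho$ denotes right multiplication and $e^i_{st}$ are matrix units
for the matrix summands, the operators $k_i^{-1/2}\rho(e^i_{st})$ form an
orthonormal basis of $\ker L$. Since $\Tr(\rho(a)P)=\varphi(a)$,
\[
\mu(\{0\})=\sum_{i,s,t}k_i^{-1}|\varphi(e^i_{st})|^2
=\sum_i\frac{\alpha_i^2}{k_i^2}.
\]
The inequality is now \eqref{general}.
\end{proof}

\begin{corollary}[Jung \cite{Jhyp}]
If $X''$ is hyperfinite, then $\delta_0(X)=1-\sum_i\alpha_i^2/k_i^2$. In
particular, $\delta_0(X)$ depends only on $X''$ and its trace.
\end{corollary}

\begin{proof}
Since $\delta_0(X)$ is finite, \eqref{general} with $Y=Z=\emptyset$ reads
$d(X)\leq\delta_0(X)$. Combine this with \eqref{upper} and Corollary
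\ref{value}.
\end{proof}

\end{document}
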